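# Exact shift symmetry and a sub-ballistic light cone in one-dimensional nonlinear fluctuating hydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-mode nonlinear fluctuating hydrodynamics (NFH) of Minami, Nakano, and Saito without a loop expansion. For generic couplings, the sound velocity $c_s$ is exactly equivalent to a shift of the background. We prove that the equilibrium dynamics has a light cone of radius $c_st+O(t^{3/4})$. At $c_s=0$ the radius $\xi(t)$ lies between $t^{2/3}$ and $t^{3/4}$, and every nonlinear mode has dynamical exponent $3/2$ if the lower bound is attained. For generic couplings, a finite sound velocity changes the structure factor by at most $O(c_s\xi^{1/2})$, uniformly in the system size, so it is invisible for $t\ll c_s^{-8/3}$. The remaining couplings include all those obtained from the symmetry analysis of a particle chain. For these, the peaks at $c_s=0$ cannot all have the Kardar–Parisi–Zhang form.

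---

***Introduction.***—Anomalous transport in one dimension is commonly described by NFH, in which a few conserved fields interact through quadratic currents [1,2]. For particle chains, mode-coupling theory predicts two Kardar–Parisi–Zhang (KPZ) sound peaks and a Lévy heat peak with dynamical exponent $5/3$.

Minami, Nakano, and Saito [3] recently rederived the equations from symmetry and a Gaussian equilibrium state. Their one-loop renormalization group (RG) has a fixed point with $z=3/2$ for all three modes. Their simulations at small $c_s$ give peaks close to the Prähofer–Spohn function [4]. Koterle and Ilievski [5] have since questioned the Gaussian assumption and built non-Gaussian theories. Here we keep the equations of Ref. [3] and ask what they imply exactly.

Three questions were left open in Ref. [3]. The fixed point lies at $c_s=0$, and the RG cannot control a finite sound velocity. The absence of vertex corrections suggested an extended Galilean symmetry, which was not identified. Finally, the exponent was obtained only at one loop. The last question is open for coupled Burgers equations with equal velocities in general, where the evidence for $z=3/2$ is perturbative or numerical [6–9].

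The scalar exponent has been proved by comparison arguments [10] that are not available for coupled fields. Resolvent methods for lattice gases bound the diffusivity between $t^{1/4}$ and $t^{1/2}$ in the Laplace sense [11,12]. Doyon [13] derived $z\le3/2$ from an assumed sub-ballistic clustering of three-point functions.

In this paper, we identify the missing symmetry and prove sub-ballistic clustering for all observables and all couplings. Together, these give nonperturbative bounds on the exponents and control the dependence on $c_s$. We do not prove the equality $z=3/2$. We reduce it to a single upper bound on the light cone. All proofs are in the End Matter.

***The NFH equations.***—The normal modes $\phi=(\phi^+,\phi^0,\phi^-)$ of Ref. [3] obey

$$\partial_t\phi+\partial_x\big[M\phi+G(\phi,\phi)-D\partial_x\phi+\sqrt{2D}\,\eta\big]=0. \tag{1}$$

Here $\eta$ is space-time white noise, $M=c_s\,\mathrm{diag}(1,0,-1)$ with $c_s\ge0$, and $D=\mathrm{diag}(D_s,D_0,D_s)>0$. The tensor $G^\alpha_{\beta\gamma}$ is fully symmetric and satisfies $G^\alpha_{\beta\gamma}=-G^{-\alpha}_{-\beta-\gamma}$. It is therefore fixed by

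$$\lambda_1=G^+_{00},\quad\lambda_2=G^+_{+0},\quad\lambda_3=G^-_{--},\quad\lambda_4=G^+_{--}.$$

We define Eq. (1) on a ring of $L=2n+1\ge3$ sites $x=-n,\dots,n$ by the Sasamoto–Spohn discretization [14]:

$$\begin{aligned}
d\phi_x&=(j_{x-1}-j_x)\,dt+\sqrt{2D}\,(dW_{x-1}-dW_x),\\
j_x&=J(\phi_x,\phi_{x+1})-D(\phi_{x+1}-\phi_x),\\
J(p,q)&=\tfrac12M(p+q)+\tfrac13\big[G(p,p)+G(p,q)+G(q,q)\big].
\end{aligned}\tag{2}$$

The $W_x$ are independent standard Brownian motions in $\mathbb R^3$. This is the spatial scheme simulated in Ref. [3], whose printed formula has $G/2$ in place of $G$.

For every $a\in\mathbb R^3$, the product Gaussian measure $\mu_a$ with mean $a$ and unit covariance is stationary. Averages $\langle\cdot\rangle$ and $L^2$ norms $\|\cdot\|$ refer to $\mu_0$, and $P_tF(\phi)=\mathbb E[F(\phi(t))\mid\phi(0)=\phi]$. We write

$$S_{\alpha\beta}(x,t)=\langle\phi^\alpha_x(t)\phi^\beta_0(0)\rangle,\qquad \hat S(k,t)=\sum_xe^{-ikx}S(x,t),$$

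with $k\in2\pi\mathbb Z/L$. For tensors, $|\cdot|$ is the Euclidean norm. Positive constants $c,C$ never depend on $L$, $k$, or $t$.

***Shift symmetry.***—Introduce

$$w=(-\lambda_1,\lambda_2,-\lambda_1),\qquad \Delta=\lambda_2^2+\lambda_1(\lambda_3+\lambda_4).$$

With $G\cdot w=\sum_\alpha w_\alpha G^\alpha$, a direct calculation gives

$$G\cdot w=\Delta\,\mathrm{diag}(1,0,-1). \tag{3}$$

In Eq. (2), the substitution $\phi\to\phi+a$ replaces $M$ by $M+2G\cdot a$ and adds a constant to the current. Suppose $\Delta\ne0$, and set

$$a=\frac{c_s}{2\Delta}\,w. \tag{4}$$

If $\phi$ solves Eq. (2) with sound velocity $c_s$, then $\phi+a$ solves it with sound velocity zero. The theory at finite $c_s$ is thus the zero-velocity theory in the state $\mu_a$.

That a background tilt splits degenerate velocities was noted in Ref. [8]. Equation (3) shows that, in this model, one tilt removes the entire linear term, although no change of reference frame can.

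The shift also fixes the vertex at zero wave number. In the zero-velocity theory, the mean current in $\mu_a$ is $G(a,a)+\mathrm{const}$ at all times. Differentiating twice in $a$ gives the Ward identity

$$\sum_{x,y}\Big\langle\frac{\partial^2P_tj_0^\alpha}{\partial\phi_x^\beta\,\partial\phi_y^\gamma}\Big\rangle=2G^\alpha_{\beta\gamma}. \tag{5}$$

This is the exact counterpart of the one-loop nonrenormalization in Ref. [3].

***Light cone.***—A uniform shift has relative entropy proportional to $L$. To use it in a large system, we must know how much of the initial state an observable can sense.

Let $\Pi_r$ be the conditional expectation given $\{\phi_x:|x|\le r\}$. Put $\Pi_{-1}=0$ and

$$Q_r=\Pi_r-\Pi_{r-1},\qquad X=\sum_{r=0}^n rQ_r .$$

The operator $X$ multiplies a product of Hermite polynomials by the largest $|x|$ on which it depends.

**Theorem 1.** *Let $\gamma=c_s+|G|$. There are $C,\theta_0>0$, depending only on $D$, such that for $0<\theta\le\theta_0/(1+\gamma)$,*

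$$\big\|e^{\theta X}P_te^{-\theta X}\big\|\le\exp\Big\{2+t\big[c_s\theta+C\theta^2+C(\gamma\theta)^{4/3}\big]\Big\}. \tag{6}$$

Let $F$ depend on the sites $|x|\le r$ and $H$ on the sites $|x|>R$, and suppose $\delta=R-r-c_st>0$. Their covariance is at most $\|H\|\,\|(1-\Pi_R)P_tF\|$. Optimizing Eq. (6) over $\theta$ gives

$$|\mathrm{Cov}(F(t),H(0))|\le e^2\|F\|\|H\|\,e^{-c\min(\delta^4/t^3,\,\delta)}, \tag{7}$$

where $c$ depends on the parameters. All such correlations are therefore confined to a distance $c_st+O(t^{3/4})$.

The bound is uniform in the ultraviolet cutoff. A lattice spacing $\epsilon$ corresponds to $(G,c_s,\theta,t)\to(\epsilon^{1/2}G,\epsilon c_s,\epsilon\theta,\epsilon^{-2}t)$, and the exponent in Eq. (6) stays bounded as $\epsilon\to0$.

Exponential weights go back to Davies [15]. They were combined with the projections $\Pi_r$ by Janvresse, Landim, Quastel, and Yau [16] to localize reversible dynamics on the scale $t^{1/2}$ (see also Ref. [17]). The new step concerns the nonlinear drift. It moves the edge of the support only when two excitations meet there, and such meetings are controlled by the dissipation. Theorem 1 is our first main result.

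***Exponents at zero sound velocity.***—For the dynamics with $c_s=0$, define the light-cone radius

$$\xi(t)=\min\Big\{R\ge1:\ \sup_L\big\|e^{X/R}P_te^{-X/R}\big\|\le e^3\Big\}. \tag{8}$$

Let $\sigma_\alpha^2(t)$ be any limit point of $\sum_xx^2S_{\alpha\alpha}(x,t)$ as $L\to\infty$.

**Theorem 2.** *Let $c_s=0$. For all $t>0$,*

$$c\,(|G|t)^{2/3}\le\xi(t)\le C\big(1+|G|+t^{1/2}+|G|\,t^{3/4}\big). \tag{9}$$

*For every mode with $G^\alpha\ne0$,*

$$\frac{c\,|G^\alpha|^2t^2}{\xi\,\log\!\big(2+\xi^{3/2}/(|G^\alpha|t)\big)}\le\sigma_\alpha^2(t)\le C\xi^2. \tag{10}$$

*The upper constant in Eq. (9) depends only on $D$. The other constants are numerical.*

If $\xi\sim t^{1/z}$ and $\sigma_\alpha\sim t^{1/z_\alpha}$, these bounds read

$$\frac43\le z\le\frac32,\qquad 1-\frac1{2z}\le\frac1{z_\alpha}\le\frac1z .$$

In particular, every nonlinear mode satisfies $\sigma_\alpha^2\ge c\,t^{5/4}/\log t$ for all $t\ge2$, with $c$ depending on the parameters. No average over time is needed.

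Moreover, the single estimate $\xi=O(t^{2/3})$ would give $\sigma_\alpha\asymp t^{2/3}$ for all nonlinear modes at once, without logarithms. The lower bounds follow Doyon's projection on quadratic charges [13], with his clustering assumption replaced by Theorem 1. They constitute our second main result.

***Finite sound velocity.***—We now combine the shift with the light cone. A superscript indicates the sound velocity.

**Theorem 3.** *Let $\Delta\ne0$, let $a$ be given by Eq. (4), and put $R=\min\{\xi(t),n\}$. Then, with a numerical constant $C$, for all $L,k,t$,*

$$\begin{aligned}
\big|\hat S^{c_s}_{\alpha\beta}(k,t)-\hat S^{0}_{\alpha\beta}(k,t)\big|&\le C|a|R^{1/2},\\
\big|\hat S^{c_s}_{00}(k,t)-\hat S^{0}_{00}(k,t)\big|&\le C|a|^2R .
\end{aligned}\tag{11}$$

*Moreover, $\hat S^{c_s}$ extends to an entire function of $c_s$, bounded by $C$ on the complex disc $|a|^2R\le1/2$.*

The sound velocity is therefore negligible as long as the light cone is shorter than

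$$\ell_*=|a|^{-2}=\frac{4\Delta^2}{c_s^2\,(\lambda_2^2+2\lambda_1^2)}. \tag{12}$$

By Eq. (9), this holds for $t\ll c_s^{-8/3}$ at any system size. On rings with $L\ll\ell_*$ it holds at all times. In this regime the expansion about $c_s=0$ converges, which justifies applying the zero-velocity theory at small finite $c_s$. This is our third main result.

If $\xi\asymp t^{2/3}$, the window extends to $t\ll c_s^{-3}$. It cannot then extend further, because at $t\sim c_s^{-3}$ the displacement $c_st$ of the sound peaks reaches $\xi$.

The main simulation of Ref. [3] uses $\lambda_i=1$ and $c_s=0.1$. This gives $\ell_*=1200$, or $300$ if $G$ is replaced by $G/2$. Its fitting range ends at $t^{2/3}\approx250$. Our constants are not optimized, so this comparison is only indicative. It suggests that the observed independence of $c_s$ reflects Eq. (11), and need not conflict with a heat exponent $5/3$ at later times.

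***Couplings derived from a particle chain.***—The RG and the simulations of Ref. [3] treat the four $\lambda_i$ as independent. The symmetry analysis in that paper, however, imposes one more relation. The stretch has no quadratic current, so $G\cdot e=0$ for some unit vector $e$. As shown in Appendix A, this happens exactly when $\Delta=0$.

The derived couplings therefore satisfy $\Delta=0$, whereas the simulated point $\lambda_i=1$ has $\Delta=3$. When $\Delta=0$, we can take $e=w/|w|$, or $e=(0,1,0)$ if $w=0$.

**Theorem 4.** *Let $\Delta=0$ and $\varepsilon=c_s|k|t+\|D\|k^2t+(2\|D\|k^2t)^{1/2}$. Then*

$$\frac2{t^2}\int_0^t(t-s)\,\mathrm{Re}\,\hat S_{\alpha\alpha}(k,s)\,ds\ \ge\ \big(|e_\alpha|-\varepsilon\big)_+^2. \tag{13}$$

Take $t=\tau|k|^{-3/2}$ and let $k\to0$ with $c_s^2/|k|\to0$, so that $\varepsilon\to0$. An integrable scaling function with $z=3/2$ would make the left side vanish as $\tau\to\infty$. Instead, a weight of at least $e_\alpha^2$ does not relax on this scale.

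For the heat mode, $e_0^2=\lambda_2^2/(\lambda_2^2+2\lambda_1^2)$ when $w\neq0$. Since $\sum_\alpha e_\alpha^2=1$, the three peaks of the derived theory cannot all be Prähofer–Spohn at zero sound velocity.

***Summary and concluding remarks.***—We have replaced the one-loop treatment of Ref. [3] by exact statements, organized by the single quantity $\Delta$. For $\Delta\ne0$, the sound velocity is a background field, and its effect is bounded through the light cone. For $\Delta=0$, an exact slow mode rules out pure KPZ scaling of all peaks at $c_s=0$. The light cone and the exponent bounds hold in both cases.

Two problems are not settled here. One is to close the gap between $t^{2/3}$ and $t^{3/4}$ in Eq. (9). The other is the behavior beyond $\ell_*$. Theorems 1 and 2 use only the full symmetry of $G$, the symmetry of $M$, and $D>0$. With $c_s$ replaced by $\|M\|$ and constants depending on the number of modes, they also cover the Gaussian-equilibrium systems of Refs. [7,8].

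---

## End Matter

***Appendix A: Algebraic identities and regularity.***—In the order $(+,0,-)$,

$$G^++G^-=\begin{pmatrix}-\lambda_3-\lambda_4&\lambda_2&0\\ \lambda_2&0&-\lambda_2\\0&-\lambda_2&\lambda_3+\lambda_4\end{pmatrix},\qquad
G^0=\begin{pmatrix}\lambda_2&\lambda_1&0\\ \lambda_1&0&-\lambda_1\\0&-\lambda_1&-\lambda_2\end{pmatrix}.$$

Equation (3) follows from $G\cdot w=-\lambda_1(G^++G^-)+\lambda_2G^0$.

Suppose $G\cdot e=0$ for a nonzero $e=(s+p,h,s-p)$. The $00$ entry of $G\cdot e$ is $2\lambda_1p$, and the sum of its $+0$ and $0-$ entries is $2\lambda_2p$. If $p\neq0$, then $\lambda_1=\lambda_2=0$ and $\Delta=0$. If $p=0$, the $++$ and $+0$ entries form a linear system for $(s,h)$ with determinant $-\Delta$, so again $\Delta=0$. The converse follows from Eq. (3), or from $G^0=0$ when $w=0$.

From now on, $\partial_x$ denotes the gradient with respect to $\phi_x$. The generator of Eq. (2) is $\mathcal S+\mathcal A$, where

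$$\begin{aligned}
\langle F\,\mathcal SH\rangle&=-\sum_y\big\langle(\partial_{y+1}-\partial_y)F\cdot D(\partial_{y+1}-\partial_y)H\big\rangle,\\
\mathcal A&=\sum_yJ(\phi_y,\phi_{y+1})\cdot(\partial_{y+1}-\partial_y).
\end{aligned}$$

By the symmetry of $G$ and $M$,

$$(q-p)\cdot J(p,q)=\Psi(q)-\Psi(p),\qquad \Psi(p)=\tfrac12p\cdot Mp+\tfrac13p\cdot G(p,p).$$

Hence $\mathcal A$ conserves $|\phi|^2$. The divergence of its vector field also telescopes to zero, so $\mathcal A$ is antisymmetric in $L^2(\mu_0)$. Since $\sum_x\phi_x$ is conserved, every $\mu_a$ is stationary.

At fixed $L$, the process $(1+|\phi|^2)^{1/2}$ has drift bounded above and bounded noise coefficient. On a finite time interval, it therefore exceeds its initial value by at most a variable with Gaussian tails. The Jacobian of the drift in Eq. (2) grows linearly.

By Gronwall's inequality, $P_t$ then preserves the class of smooth functions whose derivatives of each order grow at most exponentially. This dense class is also preserved by $\Pi_r$. We work in it, which justifies the differentiations and integrations by parts below.

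***Appendix B: Proof of Theorem 1.***—Take $\theta_0$ small enough that $\kappa=\theta+(\gamma\theta)^{2/3}\le1$, and put $K=\lceil1/\kappa\rceil$. Then $\theta K\le2$. If $K\ge n$, Eq. (6) follows from $\|P_t\|\le1$ and $0\le X\le K$.

Otherwise, define

$$E=e^{\theta\min(X,\,n-K)},\qquad \chi=EP_tF,\qquad \chi_r=Q_r\chi .$$

Since $E\le e^{\theta X}\le e^2E$, it suffices to prove

$$\tfrac12\tfrac{d}{dt}\|\chi\|^2=\big\langle E\chi\;(\mathcal S+\mathcal A)E^{-1}\chi\big\rangle\le(c_s\theta+C\kappa^2)\|\chi\|^2. \tag{B1}$$

*Step 1: a bound at the edge.* For any $H$ and $r\ge1$, the function $\sum_{y=\pm r}\phi_y\cdot\Pi_{r-1}\partial_yH$ is the orthogonal projection of $H$ on a subspace of the range of $Q_r$. Therefore

$$\sum_{y=\pm r}\|\Pi_{r-1}\partial_yH\|^2\le\|Q_rH\|^2. \tag{B2}$$

Introduce

$$u_{y,r}=Q_r\partial_y\chi,\qquad \mathcal D=\sum_{y,r}\|u_{y+1,r}-u_{y,r}\|^2,$$

$$T_r^2=\sum_{|y|\in\{r-1,r\}}\|u_{y,r}\|^2,\qquad T^2=\sum_{r\le n-K}T_r^2 .$$

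Summing Eq. (B2) over the radius gives

$$\sum_r\sum_{|y|>r}\|u_{y,r}\|^2\le\|\chi\|^2. \tag{B3}$$

Fix $r\le n-K$ and one of the at most four sites $y$ in $T_r$. Compare $u_{y,r}$ with $u_{y',r}$ at the $K$ sites on the same side with $r<|y'|\le r+K$. Each is at most $K+1$ bonds away. Averaging over $y'$ and using the Cauchy–Schwarz inequality,

$$\|u_{y,r}\|^2\le\frac2K\sum_{|y'|>r}\|u_{y',r}\|^2+2(K+1)\sum_{y'}\|u_{y'+1,r}-u_{y',r}\|^2 .$$

Together with Eq. (B3), this yields

$$T^2\le8\kappa\|\chi\|^2+24\,\mathcal D/\kappa. \tag{B4}$$

*Step 2: the dissipative part.* The operator $\partial_y\Pi_{r'}$ equals $\Pi_{r'}\partial_y$ for $|y|\le r'$ and vanishes otherwise. Hence $Q_r\partial_yQ_{r'}=0$ unless $r'=\max(|y|,r)$. It follows that

$$Q_r\partial_yE^{\pm1}\chi=e^{\pm\theta m(y,r)}u_{y,r},\qquad m(y,r)=\min\{\max(|y|,r),\,n-K\}.$$

Write $u=u_{y,r}$, $u'=u_{y+1,r}$, and $\nu=m(y+1,r)-m(y,r)\in\{0,\pm1\}$. The pair $(y,r)$ contributes to $\langle E\chi\;\mathcal SE^{-1}\chi\rangle$ the amount

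$$-\big\langle(u'-u)\cdot D(u'-u)\big\rangle+2\big(\cosh(\theta\nu)-1\big)\langle u\cdot Du'\rangle .$$

If $\nu\ne0$, then $r<n-K$ and both $|y|$ and $|y+1|$ are at least $r$. With $d=\min(D_0,D_s)$, Eq. (B3) gives

$$\langle E\chi\;\mathcal SE^{-1}\chi\rangle\le-d\,\mathcal D+C\theta^2(\|\chi\|^2+T^2). \tag{B5}$$

*Step 3: the drift.* The operator $\mathcal A$ enlarges the support by at most one site on each side. By antisymmetry, it connects $Q_r$ only with $Q_{r-1}$, $Q_r$, and $Q_{r+1}$. Thus

$$\langle E\chi\;\mathcal AE^{-1}\chi\rangle=2\sinh\theta\sum_{r<n-K}\langle\chi_{r+1}\,\mathcal A\chi_r\rangle .$$

Only the two bonds $(x,x')=\pm(r,r+1)$ contribute to the $r$th term. Up to a sign, each gives

$$I=\big\langle\chi_{r+1}\,J(\phi_x,\phi_{x'})\cdot V\big\rangle,\qquad V=\partial_x\chi_r=V'+u_{x,r},$$

where $V'=\Pi_{r-1}\partial_x\chi$. Set $U=\Pi_r\partial_{x'}\chi$ and $Z=\Pi_r\partial_{x'}\partial_{x'}\chi$. Gaussian integration by parts in $\phi_{x'}$, together with $\Pi_r\chi_{r+1}=0$, gives

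$$I=\tfrac12\langle U\cdot MV\rangle+\tfrac13\langle G(U,\phi_x)\cdot V\rangle+\tfrac13\sum_{\alpha\beta\gamma}G^\alpha_{\beta\gamma}\langle V^\alpha Z^{\beta\gamma}\rangle. \tag{B6}$$

Apply Eq. (B2) to $\chi$, $\partial_{x'}\chi$, and $\partial_x\chi$. This gives

$$\sum_\pm\|U\|^2\le\|\chi_{r+1}\|^2,\qquad \sum_\pm\|V'\|^2\le\|\chi_r\|^2,\qquad \|Z\|,\ \|\partial_xU\|\le T_{r+1}.$$

The first term of Eq. (B6), summed over the two bonds, is therefore at most

$$\tfrac12c_s\|\chi_{r+1}\|\|\chi_r\|+Cc_s\|\chi_{r+1}\|T_r .$$

The third term is at most $C|G|\,T_{r+1}(\|\chi_r\|+T_r)$.

For the second term, we treat the two parts of $V$ separately. Since $V'$ does not depend on $\phi_x$, integration by parts in $\phi_x$ bounds its contribution by

$$C|G|\,\|\partial_xU\|\|V'\|\le C|G|\,T_{r+1}\|\chi_r\|.$$

For $u_{x,r}$ we use the Gaussian inequality $\|\phi_x^\beta H\|\le\|H\|+2\|\partial_x^\beta H\|$. It bounds that contribution by $C|G|(\|\chi_{r+1}\|+T_{r+1})T_r$.

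Summing over $r$, we obtain

$$\big|\langle E\chi\;\mathcal AE^{-1}\chi\rangle\big|\le c_s\sinh\theta\,\|\chi\|^2+C\gamma\theta\,T(\|\chi\|+T). \tag{B7}$$

*Step 4: absorbing the edge terms.* For any $\epsilon>0$,

$$\gamma\theta\,T\|\chi\|\le\epsilon\kappa T^2+\frac{\kappa^2}{4\epsilon}\|\chi\|^2,$$

because $(\gamma\theta)^2\le\kappa^3$. In addition,

$$\theta^2+\gamma\theta\le\kappa\,(\theta_0+\theta_0^{1/3}),\qquad c_s\sinh\theta\le c_s\theta+\theta^2 .$$

Choose $\epsilon$ and $\theta_0$ so that the total coefficient of $T^2$ in Eqs. (B5) and (B7) is at most $d\kappa/24$. By Eq. (B4), that term is at most $d\,\mathcal D+C\kappa^2\|\chi\|^2$. This proves Eq. (B1). Equation (6) follows from $\kappa^2\le2\theta^2+2(\gamma\theta)^{4/3}$. ∎

***Appendix C: Proof of Theorem 2.***—The upper bound in Eq. (9) follows from Eq. (6) with $c_s=0$. For the other bounds, fix $t$ and $\alpha$, and define the matrix kernel

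$$B(x,y)=\int_0^t\langle\partial_x\partial_yP_sj_0^\alpha\rangle\,ds .$$

By Theorem 1, both $B$ and $S$ decay exponentially, uniformly in $L$. We may therefore let $L\to\infty$ along a subsequence on which they converge, and replace ring sums by sums over $\mathbb Z$. Put $b(h)=\sum_xB(x,x+h)$. Equation (5) gives

$$\sum_hb(h)=2tG^\alpha. \tag{C1}$$

*Step 1: $b$ bounds the variance from below.* Let $\hat\phi_k=L^{-1/2}\sum_xe^{-ikx}\phi_x$. Condition on the initial state, use the continuity equation, and retain only the Hermite components of degree two. This gives

$$\begin{aligned}
2-2\,\mathrm{Re}\,\hat S_{\alpha\alpha}(k,t)&=\big\langle|\hat\phi^\alpha_k(t)-\hat\phi^\alpha_k(0)|^2\big\rangle\ge\|P_t\hat\phi_k^\alpha-\hat\phi_k^\alpha\|^2\\
&\ge\tfrac12|1-e^{-ik}|^2\sum_h\Big|\sum_xe^{ikx}B(x,x+h)\Big|^2 .
\end{aligned}$$

Take $k=2\pi/L$, divide by $k^2$, and let $L\to\infty$. Then

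$$\sigma_\alpha^2\ge\tfrac12\sum_h|b(h)|^2. \tag{C2}$$

*Step 2: the light cone bounds the variance and localizes $b$.* Put $\ell=\lfloor\xi\rfloor$ and $\psi=P_t\sum_{|x|\le\ell}\phi_x^\alpha$. By Eq. (8), $\|e^{X/\xi}\psi\|^2\le C\xi$. The kernels $f(x)=\langle\partial_x^\alpha\psi\rangle$ and $\Gamma(x,y)=\langle\partial_x\partial_y\psi\rangle$ consequently satisfy

$$\sum_xe^{2|x|/\xi}f(x)^2+\sum_{x,y}e^{2\max(|x|,|y|)/\xi}\,|\Gamma(x,y)|^2\le C\xi. \tag{C3}$$

We have $f(x)=\sum_{|y|\le\ell}S_{\alpha\alpha}(y-x,t)$ and $\sum_xS_{\alpha\alpha}=1$. By the Cauchy–Schwarz inequality and Eq. (C3),

$$(2\ell+1)\,\sigma_\alpha^2\le\sum_xx^2f(x)\le C\xi^3 .$$

This is the upper bound in Eq. (10).

The continuity equation gives

$$\Gamma(x,y)=B(x+\ell+1,\,y+\ell+1)-B(x-\ell,\,y-\ell),$$

and hence $\sum_xx\,\Gamma(x,x+h)=-(2\ell+1)\,b(h)$. Apply the Cauchy–Schwarz inequality to this sum with weight $e^{|x|/\xi}$. Since $2\max(|x|,|x+h|)\ge|x|+|h|/2$, Eq. (C3) yields

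$$\sum_he^{|h|/(2\xi)}|b(h)|^2\le C\xi^{-2}\cdot\xi^3\cdot\xi=C\xi^2. \tag{C4}$$

*Step 3: the lower bounds.* Equations (C1) and (C4) give $2t|G^\alpha|\le\sum_h|b(h)|\le C\xi^{3/2}$. This proves the lower bound in Eq. (9).

Now split the sum (C1) at $|h|=h_0$. Equations (C2) and (C4) give

$$2t|G^\alpha|\le\big[2(2h_0+1)\,\sigma_\alpha^2\big]^{1/2}+C\xi^{3/2}e^{-h_0/(4\xi)} .$$

Choose $h_0=4\xi\log\!\big(2+C\xi^{3/2}/(|G^\alpha|t)\big)$. The last term is then at most $t|G^\alpha|$, and the lower bound in Eq. (10) follows. ∎

***Appendix D: Proof of Theorem 3.***—Let $P_t$ be the semigroup at $c_s=0$. Define

$$\rho_r=\exp\sum_{|x|\le r}\big(a\cdot\phi_x-\tfrac12a\cdot a\big),$$

so that $\rho_n=d\mu_a/d\mu_0$, and set

$$\psi=P_t\sum_{|x|\le R}e^{-ikx}\phi_x^\alpha,\qquad Y_a=\rho_n\sum_ye^{iky}(\phi_y^\beta-a^\beta).$$

The shift symmetry and translation invariance give

$$(2\lfloor R\rfloor+1)\,\hat S^{c_s}_{\alpha\beta}(k,t)=\langle Y_a\,\psi\rangle. \tag{D1}$$

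The function $\psi$ does not depend on $a$, and $Y_a$ is entire in $a$. Equation (D1) therefore extends $\hat S^{c_s}$ to complex $c_s$.

We have $\|e^{X/R}\psi\|^2\le CR$. For $R=\xi$ this follows from Eq. (8), and for $R=n$ from $X\le n$.

Integrating out the sites $|y|>r$ gives

$$\Pi_rY_a=\rho_r\sum_{|y|\le r}e^{iky}(\phi_y^\beta-a^\beta).$$

For complex $a$, the measure $|\rho_r|^2\mu_0$ has total mass $e^{(2r+1)|a|^2}$. After normalization, the variables $\phi_y$ with $|y|\le r$ are independent unit Gaussians with mean $2\,\mathrm{Re}\,a$. Thus

$$\|\Pi_rY_a\|^2\le(2r+1)\big[1+(2r+1)|a|^2\big]\,e^{(2r+1)|a|^2}.$$

This remains true for $r>n$ if we set $\Pi_r=1$ there. For $|a|^2R\le1/2$, summation by parts gives

$$\|e^{-X/R}Y_a\|^2=(1-e^{-2/R})\sum_{r\ge0}e^{-2r/R}\,\|\Pi_rY_a\|^2\le CR .$$

Hence $|\langle Y_a\psi\rangle|\le\|e^{-X/R}Y_a\|\,\|e^{X/R}\psi\|\le CR$. By Eq. (D1), $|\hat S^{c_s}_{\alpha\beta}|\le C$ on this disc.

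The Schwarz lemma now gives the first line of Eq. (11) inside the disc. For real $c_s$ outside it, the bound follows from $|\hat S_{\alpha\beta}|\le1$.

Finally, the map $\phi^\alpha\mapsto-\phi^{-\alpha}$ preserves $G$, $D$, and $\mu_0$, and reverses the sign of $c_s$. So $\hat S^{c_s}_{00}$ is even in $c_s$, and its linear term vanishes. The Schwarz lemma for a double zero gives the second line. ∎

***Appendix E: Proof of Theorem 4.***—Since $G\cdot e=0$, the quadratic current drops out of the equation for $e\cdot\hat\phi_k$:

$$d(e\cdot\hat\phi_k)=-e\cdot\big[i\sin k\;M+4\sin^2(k/2)\,D\big]\hat\phi_k\,dt+d\mathcal M .$$

Here $\mathcal M$ is a martingale with $\langle|\mathcal M_t|^2\rangle\le2\|D\|k^2t$. By stationarity and the triangle inequality,

$$\big\|e\cdot\hat\phi_k(s)-e\cdot\hat\phi_k(0)\big\|\le\varepsilon\qquad(0\le s\le t).$$

Put $\Phi=t^{-1}\int_0^t\hat\phi^\alpha_k(s)\,ds$. At equal times, the covariance of $\hat\phi_k^\alpha$ with $e\cdot\hat\phi_k$ is $e_\alpha$. The covariance of $\Phi$ with the unit-variance variable $e\cdot\hat\phi_k(0)$ therefore differs from $e_\alpha$ by at most $\varepsilon$. The Cauchy–Schwarz inequality gives $\langle|\Phi|^2\rangle\ge(|e_\alpha|-\varepsilon)_+^2$. By stationarity, $\langle|\Phi|^2\rangle$ is the left side of Eq. (13). ∎
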